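\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Biconservative hypersurfaces with constant scalar curvature]
{Biconservative hypersurfaces with constant scalar curvature in
pseudo-Riemannian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study biconservative hypersurfaces $M^n$ with constant scalar
curvature in a pseudo-Riemannian space form $N^{n+1}(c)$ of any
dimension and index. The shape operator need not be diagonalizable. We
prove that the mean curvature is constant, except for one family in which
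the principal curvatures are
$\lambda,-\lambda,-\lambda,-\lambda,0,\dots,0$ and either $n=4$ or $c=0$.
For $c=0$ no further assumption is made. For $c\ne0$ we impose a
condition on the Jordan form which holds for all Riemannian and
Lorentzian hypersurfaces, and for all hypersurfaces with $n\le8$. For
indefinite metrics the exceptional hypersurfaces need not be rotational.
\end{abstract}
\maketitle

\section{Introduction}
The critical points of the bienergy of Eells and Lemaire \cite{EL} are
the biharmonic maps. Keeping only the tangential part of the
Euler--Lagrange equation, Caddeo, Montaldo, Oniciuc and Piu \cite{CMOP}
arrived at the larger class of \emph{biconservative} submanifolds. Let
$M^n$ be a connected nondegenerate hypersurface of a pseudo-Riemannian
space form $N^{n+1}(c)$, with unit normal $\xi$, shape operator $A$ and
mean curvature $H$. It is biconservative when
\begin{equation}\label{bic}
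A\nabla\lambda=\lambda\nabla\lambda,\qquad
\lambda:=-\tfrac12\tr A=-\tfrac n2\ip\xi\xi H .
\end{equation}
Hypersurfaces of constant mean curvature (CMC) satisfy \eqref{bic}
trivially.

Fetcu and Oniciuc \cite{FO} asked for the biconservative hypersurfaces
of Riemannian space forms whose scalar curvature $R$ is constant. Fu,
Hong, Yang and Zhan \cite{FHYZ} showed that these are CMC if $n=3$, and
are CMC or rotational with principal curvatures
$\lambda,-\lambda,-\lambda,-\lambda$ if $n=4$. In $\mathbb R^5$ the
profile curve is a catenary; see \cite[Remark 10.16]{MORS}.

For an indefinite metric, $A$ may have complex eigenvalues and Jordan
blocks, and $\nabla H$ may be lightlike. Work in this setting has
usually restricted the dimension, the index or the form of $A$; see
\cite{FT,GS,YLD}, and \cite{Mink} for lightlike gradients in Minkowski
space. Here we extend the theorems of \cite{FHYZ} in both dimension and
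signature. Call an eigenvalue \emph{defective} if its geometric
multiplicity over $\C$ is less than its algebraic multiplicity, and
consider the condition
\begin{itemize}
\item[$(*)$] at each point, $A$ has at most one defective eigenvalue or at
most six distinct eigenvalues.
\end{itemize}

\begin{theorem}\label{T1}
Let $M^n$ be a biconservative hypersurface with constant scalar curvature
$R$ in a space form $N^{n+1}(c)$ of any index. If $c\ne0$, assume $(*)$.
Then either $M^n$ is CMC, or all of the following hold:
\begin{enumerate}
\item $n=4$, or $n>4$ and $c=0$;
\item $R=n(n-1)c$;
\item $\det(t-A)=(t-\lambda)(t+\lambda)^3t^{n-4}$ wherever $dH\neq0$.
\end{enumerate}
\end{theorem}

A self-adjoint operator on a Lorentzian vector space has at most one
nontrivial Jordan block. Also, $(*)$ can fail only if $n\ge9$. Hence:

\begin{corollary}
The conclusion of Theorem \ref{T1} holds without assuming $(*)$ if $c=0$,
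if $M^n$ is Riemannian or Lorentzian, if $A$ is diagonalizable over $\C$,
or if $n\le8$.
\end{corollary}

\begin{corollary}
For $n\neq4$, every biconservative hypersurface $M^n$ with constant
scalar curvature in a sphere, a hyperbolic space, a de Sitter space or an
anti-de Sitter space is CMC.
\end{corollary}

Secondly, we describe the exceptional case.

\begin{theorem}\label{T2}
In the non-CMC case of Theorem \ref{T1}, an open dense subset of
$\{dH\ne0\}$ is locally of the form \eqref{evol} below. Conversely, every
hypersurface \eqref{evol} is biconservative, non-CMC and has
$R=n(n-1)c$. In a Riemannian space form it is part of a four-dimensional
rotational hypersurface or of a Euclidean cylinder over one. In the
Minkowski space $\mathbb R^5_1$, every null curve of $\mathbb R^4_1$ with
spacelike acceleration gives a non-rotational example.
\end{theorem}

We start from the differential system for the principal curvatures used
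in \cite{FH,FHYZ}. Its integrating factors $\rho_i$ appear in
\cite{FHY,Wang}. We show that the level sets of $H$ have constant
principal curvatures; in Euclidean space this, and the parametrization by
normal evolution, are in \cite{BSV}. We then prove a Cartan formula valid
for all Jordan types (compare \cite{Hahn,Magid}), and adapt the
reflection argument of M\"unzner and Terng \cite{Mu,Te}. In place of the
elimination used in \cite{FHYZ}, we study the poles of the principal
curvatures on a complex algebraic curve.

\begin{remark}
We have not been able to remove $(*)$ for $c\neq0$. It is used only in
Lemma \ref{conf}. The case left open has $c\ne0$, $n\ge9$, an induced
metric of index between $2$ and $n-2$, and at least two defective
eigenvalues. As in \cite{FHYZ}, the CMC alternative is not classified
further.
\end{remark}

Section 2 derives the differential system, and Section 3 treats the level
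sets of $H$. Section 4 determines the possible poles. Theorem \ref{T1} is
proved for $c=0$ in Section 5 and for $c\ne0$ in Section 6. Section 7
contains the proof of Theorem \ref{T2}.

\section{Preliminaries}
Reversing the sign of the ambient metric changes the signs of
$\ip\xi\xi$, $c$ and $R$, and does not change $A$. So we assume
$\ip\xi\xi=1$. With $(X\wedge Y)Z=\ip YZX-\ip XZY$, the Gauss and Codazzi
equations are
\[
R(X,Y)=c\,X\wedge Y+AX\wedge AY,\qquad (\nabla_XA)Y=(\nabla_YA)X .
\]
In particular $C:=R-n(n-1)c=4\lambda^2-\tr A^2$.

All tensors are extended $\C$-linearly. We work near points of an open
dense subset of $\{d\lambda\ne0\}$ on which the operators considered have
locally constant Jordan type. Let $A,W$ commute, and let $\pi$ be the
projection onto a joint generalized eigenspace of dimension $m_i$, with
eigenvalues $\lambda_i,\omega_i$. Since $A$ is smoothly conjugate to its
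Jordan form, $\nabla_ZA$ is the sum of a commutator $[\Omega,A]$ and an
operator acting as $Z\lambda_i$ on that eigenspace. Hence
\begin{equation}\label{tr}
\tr(\pi\nabla_ZA)=m_iZ\lambda_i,\qquad
\tr(\pi W\nabla_ZA)=m_i\omega_iZ\lambda_i ,
\end{equation}
and likewise with $A$ and $W$ exchanged.

\begin{lemma}\label{basic}
Let $\ell$ be a nowhere zero gradient field with
$\nabla\lambda=\kappa\ell$, and put $W=\nabla\ell$. Then $AW=WA$ and
\begin{equation}\label{dA}
\nabla_\ell A=\kappa\ip{\cdot}{\ell}\ell+(\lambda-A)W .
\end{equation}
If $\delta=\ip\ell\ell$ is constant and $E_i\perp\ell$ is a joint
generalized eigenspace, then for every $Z$
\begin{gather}
\ell\lambda_i=(\lambda-\lambda_i)\omega_i,\qquad
\ell\omega_i=-\omega_i^2-\delta(c+\lambda\lambda_i),\label{along}\\
(WZ-\omega_iZ)\lambda_i-(AZ-\lambda_iZ)\omega_i
=(\lambda-\lambda_i)(c+\lambda\lambda_i)\ip Z\ell .\label{across}
\end{gather}
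\end{lemma}
\begin{proof}
Differentiating $A\ell=\lambda\ell$ and using the Codazzi equation gives
\eqref{dA}. As $\nabla_\ell A$ and $W$ are self-adjoint, $AW=WA$. The
Gauss equation gives
\begin{equation}\label{ric}
(\nabla_XW)Y-(\nabla_YW)X=\ip Y\ell(c+\lambda A)X-\ip X\ell(c+\lambda A)Y .
\end{equation}
If $\delta$ is constant, then $W\ell=0$ and $(\nabla_XW)\ell=-W^2X$. Now
\eqref{along} follows from \eqref{tr}, \eqref{dA} and \eqref{ric}.
Differentiating $AW=WA$, we get
\[
\ip{(\nabla_XA)WY}Z+\ip{(\nabla_XW)Y}{AZ}
=\ip{(\nabla_XW)AY}Z+\ip{(\nabla_XA)Y}{WZ}.
\]
Take the trace over $X,Y\in E_i$ and put
$k=(c+\lambda\lambda_i)\ip Z\ell$. By the Codazzi equation, \eqref{ric}
and \eqref{tr}, the four terms are $m_i$ times $\omega_iZ\lambda_i$,
$(AZ)\omega_i+\lambda k$, $\lambda_iZ\omega_i+\lambda_ik$ and
$(WZ)\lambda_i$. This is \eqref{across}.
\end{proof}

\begin{lemma}\label{null}
The field $\nabla\lambda$ is not lightlike on any open set. Where it is
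not null, $\lambda$ is a simple eigenvalue.
\end{lemma}
\begin{proof}
Take $\ell=\nabla\lambda$. Let $m_0$ be the algebraic multiplicity of
$\lambda$. The trace of \eqref{dA} over its generalized eigenspace is
$m_0\ip\ell\ell=\ip\ell\ell$, which proves the second assertion.

Suppose that $\ell$ is lightlike on an open set, where we may assume
$\lambda\ne0$. Put $\nu_i=\lambda-\lambda_i$, so that
$\sum m_i\nu_i=(n+2)\lambda$. Along an integral curve of $\ell$ the
function $\lambda$ is constant. By \eqref{along}, $\nu_i$ is constant
along it if $\omega_i=0$, and has the form $a_i/(t-t_i)$ otherwise.
Letting $t\to\infty$ in the resulting identity of rational functions, we
obtain
\begin{equation}\label{nullsum}
\sum_{\omega_i=0}m_i\nu_i=(n+2)\lambda .
\end{equation}
After shrinking, each $\omega_i$ vanishes identically or nowhere. Choose
$Z$ with $\ip Z\ell=1$ and put $Y=WZ$. Then $Y\lambda=0$. For
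$\omega_i\equiv0$, \eqref{across} gives $Y\nu_i=f(\nu_i)$, where
$f(\nu)=\nu(\lambda\nu-c-\lambda^2)$. Thus
$Y^k\nu_i=f(\nu_i)P_k(\nu_i)$ with $P_k$ a polynomial of degree exactly
$k-1$. Apply $Y^k$ to \eqref{nullsum} for all $k\ge1$. The $\nu_i$ in
that sum are distinct, so Vandermonde's determinant shows that
$f(\nu_i)=0$ for each of them. Therefore
$l(c+\lambda^2)=(n+2)\lambda^2$ for an integer $0\le l\le n$. This makes
$\lambda$ constant, a contradiction.
\end{proof}

So we may assume that $\nabla\lambda$ is not null. Its Hessian commutes
with $A$ and $\lambda$ is simple, so $\ip{\nabla\lambda}{\nabla\lambda}$
is a function of $\lambda$. Choose a real or purely imaginary function
$s$ of $\lambda$ such that $e=\nabla s$ has $\ip ee=1$. From now on
$W=\nabla e$, and a prime denotes $e=d/ds$. Split
$e^\perp=E_1\oplus\dots\oplus E_r$ into joint generalized eigenspaces.
Then
\begin{gather}
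\lambda_i'=(\lambda-\lambda_i)\omega_i,\qquad
\omega_i'=-\omega_i^2-c-\lambda\lambda_i,\label{ode}\\
\sum m_i\lambda_i=-3\lambda,\qquad
\sum m_i\lambda_i^2=3\lambda^2-C,\label{con}
\end{gather}
where $C$ is constant. By \eqref{ode} we may assume that
$\lambda,\lambda_1,\dots,\lambda_r$ are distinct. The system is
polynomial, so $\lambda(s)$ is holomorphic near $s=0$.

Let $\W$ be the three-dimensional space of solutions of
\begin{equation}\label{lin}
\rho''+c\rho=\lambda\hat\rho,\qquad \hat\rho'=-\lambda\rho' .
\end{equation}
For $0\neq\rho\in\W$, the functions $\lambda_\rho=-\hat\rho/\rho$ and
$\omega_\rho=\rho'/\rho$ solve \eqref{ode}. Along each integral curve of
$e$, the pair $(\lambda_i,\omega_i)$ comes from a unique $\rho_i\in\W$
with $\rho_i(0)=1$. The expression
$G(\rho,\sigma)=c\rho\sigma+\rho'\sigma'+\hat\rho\hat\sigma$ does not
depend on $s$, and
\[
g_{ij}:=c+\lambda_i\lambda_j+\omega_i\omega_j
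=G(\rho_i,\rho_j)/(\rho_i\rho_j).
\]
The form $G$ is nondegenerate if $c\ne0$. If $c=0$, its radical consists
of the constants. Let $K$ be the field generated over $\C$ by all
$\rho,\rho',\hat\rho$ with $\rho\in\W$. It contains $\lambda$ and is
closed under differentiation.

\section{The level sets of the mean curvature}
Let $L=\{s=0\}$. Both $A$ and $W$ are Codazzi tensors on $L$, and
\begin{equation}\label{gaussL}
R^L(X,Y)=c\,X\wedge Y+AX\wedge AY+WX\wedge WY .
\end{equation}

\begin{lemma}\label{const}
The functions $\lambda_i,\omega_i$ are constant on $L$.
\end{lemma}
\begin{proof}
Suppose not. Then for some $j$ there is a section $X$ of $E_j$ not
annihilated by all the forms $d\lambda_i,d\omega_i$. Apply the commuting
nilpotent operators $A-\lambda_j$ and $W-\omega_j$ to $X$ as long as this
property persists. For the resulting $X$, \eqref{across} reads
$(\omega_j-\omega_i)X\lambda_i=(\lambda_j-\lambda_i)X\omega_i$. Hence
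there are functions $c_i$ on $L$ with
\begin{equation}\label{move}
X\rho_i=c_i(\rho_j-\rho_i)\qquad(i\neq j).
\end{equation}
Replace each function $f$ on $L$ by $\sum(X^kf)(x_0)t^k/k!$, where $x_0$
is a point at which some $X\rho_i\ne0$. The $\rho_i$ become elements of
the normal Noetherian domain $\mathcal R=K\otimes_\C\C((t))$, and $X$
becomes $\partial_t$. The relations \eqref{ode} and \eqref{con} hold in
its field of fractions. We need two facts.

(a) \emph{If $v$ is the valuation at a prime of height one and $v(f)>0$,
then $v(f')=v(\partial_tf)=v(f)-1$.} It is enough to see that no nonzero
proper ideal is stable under either derivation. In a stable ideal, take a
nonzero element that is a sum of the fewest decomposable tensors, and
normalize one factor on the differentiated side to $1$. The derivative is
a shorter sum, so it is zero. Both fields have constants $\C$, so the
element is a unit.

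(b) \emph{If $\lambda_i\in\mathcal R$, then $\partial_t\rho_i=0$.} Any
valuation $w$ of $\C((t))$ trivial on $\C$ extends multiplicatively to
$\mathcal R$, by taking the minimum over the coefficients in a $\C$-basis
of $K$. Since $w(\hat\rho_i)\ge w(\rho_i)$, the coefficients of
$\lambda_i$ lie in every such valuation ring, hence in $\C$. So
$\lambda_i$ and $\omega_i=\lambda_i'/(\lambda-\lambda_i)$ lie in $K$.

Fix a prime of height one and put $v_i=v(\rho_i)$. We have
$\rho_i''/\rho_i=-c-\lambda\lambda_i$, so
$\sum m_i\rho_i''/\rho_i\in K$. Its double pole vanishes, which gives
$\sum m_iv_i(v_i-1)=0$. Thus all $v_i\le1$. If $v_j=1$, then (a) and
\eqref{move} force $v_i=0$ for $i\ne j$, and $\lambda_j$ is regular by
\eqref{con}. So $\lambda_j$ is regular at every prime, and $\rho_j\in K$
by (b).

By (b), some other $\lambda_i$ has a pole at some prime. Let
$I=\{h:v_h=1\}$ at that prime; then $I\neq\emptyset$ and $j\notin I$. For
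$h\in I$ put
\[
\theta_h=\frac{\lambda_h-\lambda_j}{\omega_h-\omega_j}
=\frac{\hat\rho_j\rho_h-\hat\rho_h\rho_j}{\rho_h'\rho_j-\rho_h\rho_j'} .
\]
By \eqref{move}, the last numerator and denominator both solve
$\partial_ty=-c_hy$, so $\theta_h\in K$. Each $\omega_h$ has a simple pole
with the same leading term. Therefore \eqref{con} gives
$\sum_Im_h\theta_h=\sum_Im_h\theta_h^2=0$ in $K$. But \eqref{ode} gives
\[
\theta_h'=\lambda-\lambda_j+\omega_j\theta_h+\lambda\theta_h^2 .
\]
Summing over $I$ with weights $m_h$ yields $\lambda=\lambda_j$, a
contradiction.
\end{proof}

The lines $\C\rho_i\subset\W$ are therefore fixed. We call them the
\emph{walls}, with multiplicities $m_i$. A \emph{pencil} is a plane of
$\W$ containing at least two walls.

\begin{lemma}\label{cartan}
Let $\Pi$ be a pencil, with an area form $[\ ,\ ]$. For each wall
$\rho_i\in\Pi$,
\begin{equation}\label{car}
\sum_{\rho_j\in\Pi,\ j\ne i}m_j\,G(\rho_i,\rho_j)/[\rho_i,\rho_j]=0 .
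\end{equation}
Consequently, if $G|_\Pi$ has rank one, then $\Pi$ contains exactly two
walls, and one of them is its radical. If $G|_\Pi$ is nondegenerate, its
walls are not isotropic, they make real oriented angles $\alpha_{ij}$,
and $\sum_jm_j\cot\alpha_{ij}=0$. A pencil with exactly two walls always
has $G(\rho_i,\rho_j)=0$.
\end{lemma}
\begin{proof}
On $L$, let $B=\alpha A+\beta W$ with generic constants $\alpha,\beta$.
Its eigenvalues $b_i$ are constant. Put $\Gamma=\nabla B$, which is
totally symmetric, and $S=(z-B)^{-1}$. Then
$S^{ab}\Gamma_{abc}=(S^2)^{ab}\Gamma_{abc}=0$. Differentiate these two
identities covariantly, contract them with $S^2$ and $S$ respectively,
and subtract. The result is
\[
S^{ab}(S^2)^{cd}[\nabla_d,\nabla_b]B_{ac}
=\ip\Gamma{(S\otimes S\otimes S^2)\Gamma}
=-\tfrac13\,\partial_z\ip\Gamma{S^{\otimes3}\Gamma}.
\]
By \eqref{gaussL} the left side involves only traces of commuting
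operators, and equals
\[
\sum_{i,j}m_im_jg_{ij}\frac{b_i-b_j}{(z-b_i)(z-b_j)^2}.
\]
A derivative has no residues, so $\sum_{j\ne i}m_jg_{ij}/(b_i-b_j)=0$.
Separating partial fractions in $\alpha/\beta$ gives \eqref{car}.

If $G|_\Pi$ has rank one, write the walls other than the radical $\C q$
as $p+z_jq$. Then $\sum_jm_j/(z_i-z_j)=0$, which fails at an extreme
point of their convex hull unless there is only one. If $G|_\Pi$ is
nondegenerate, use an isotropic basis $p,q$. Then
$\sum_jm_j(z_i+z_j)/(z_i-z_j)=0$. This excludes $z_i=0,\infty$. Taking
real parts at a $z_i$ of largest modulus shows that all $|z_j|$ are
equal, so the angles are real.
\end{proof}

\begin{lemma}\label{conf}
Let $c\neq0$ and $r\ge3$, and assume $(*)$. In a suitable orthonormal
basis of $\W$ the walls are real, and they form one of the following:
\begin{enumerate}
\item[(I)] a single pencil;
\item[(II)] a pencil together with the wall orthogonal to it;
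\item[(III)] the mirrors of $A_3$, $B_3$ or $H_3$, with invariant
multiplicities.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma \ref{cartan} throughout. If a wall were isotropic, all the
others would lie in its orthogonal plane, which has rank one, and then
$r\le2$. So all pencils are nondegenerate and all angles are real. If all
walls but one lie in a pencil, the remaining wall is orthogonal to each
of them.

Suppose that $r\le5$ and that we are not in case (I) or (II). At most two
pencils contain three walls, and none contains more. So there are two
disjoint pairs of walls such that every pencil joining the pairs has only
two walls. This gives two orthogonal planes in $\W$, which is impossible.

By $(*)$, we may now assume that at most one $\lambda_i$ is defective.
Let $\lambda_i$ be non-defective. Then $W=\omega_i$ on $E_i$ by
\eqref{dA}, and the Codazzi equation makes $E_i$ totally geodesic in $L$.
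Follow a geodesic with unit tangent $X\in E_i$; it may be complex, and
all quantities are read as formal power series in its parameter $t$. On
$F=\bigoplus_{j\ne i}E_j$ put $DY=-(\nabla_YX)^F$ and
$J=c+\lambda_iA+\omega_iW$. The Codazzi equation and \eqref{gaussL} give
\[
\nabla_XA=(A-\lambda_i)D,\qquad \nabla_XW=(W-\omega_i)D,\qquad
\nabla_XD=D^2+J .
\]
Hence $T=(A-\lambda_i)^{-1}$ satisfies $\nabla_X^2T=-JT$, and
$U=(W-\omega_i)T$ is parallel. Since $JT=g_{ii}T+\lambda_i+\omega_iU$,
we get $\nabla_X^2(JT)=-g_{ii}JT$. So $\tr\big((JT)^kU^l\big)$ is a form
of degree $k$ in $\cos\sqrt{g_{ii}}\,t$ and $\sin\sqrt{g_{ii}}\,t$. It is
constant by Lemma \ref{const}, so it vanishes for odd $k$. Thus the joint
eigenvalues $(g_{ij},\,\omega_j-\omega_i)/(\lambda_j-\lambda_i)$ of
$(JT,U)$, counted with multiplicity, are invariant under a change of sign
of the first entry. This says that the $G$-reflection in $\rho_i$
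preserves the walls and their multiplicities.

The one possibly defective wall is either moved to another wall by one of
these reflections, or is orthogonal to all other walls. In both cases its
own reflection also preserves the configuration. The angles are real, so
the walls are the mirrors of a finite real reflection group. Its
classification in rank three completes the proof.
\end{proof}

If $c=0$, the wall of constant functions may occur. It has
$\lambda_i=\omega_i=0$ and contributes nothing to \eqref{con} or
\eqref{car}. \emph{We discard it}, let $r$ count the remaining walls, and
put $m=\sum m_i$. No remaining $\lambda_i$ is constant, since otherwise
\eqref{ode} gives $\omega_i=0$ and $c+\lambda\lambda_i=0$.

If $r=1$, then \eqref{con} gives $9\lambda^2/m_1=3\lambda^2-C$. So
$m_1=3$, $C=0$ and $\lambda_1=-\lambda$. These are the assertions of
Theorem \ref{T1}, and (3) extends to $\{dH\ne0\}$ by continuity.
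\emph{It remains to exclude $r\ge2$.}

\section{Poles of the principal curvatures}
\begin{lemma}\label{pole}
Let $r=2$, or let $r\ge3$ and $c\neq0$. Suppose that all
$\lambda_i,\omega_i$ lie in a function field of one variable which is
closed under differentiation. At a place where one of them has a pole,
$ds$ is holomorphic. Normalizing $s=0$ there, we have
$\omega_i=b_i/s+o(1/s)$ with $b_i\ge0$. If some $\lambda_i$ has a pole,
there is a set $I$ with $\sum_Im_i=3$ such that
\[
s^2\lambda^2\to-\tfrac14,\qquad
\lambda_i\sim-\lambda,\ \ b_i=\tfrac12\quad(i\in I),\qquad
\lambda_j=o(\lambda),\ \ b_j=0\quad(j\notin I).
\]
\end{lemma}
\begin{proof}
For $r\ge3$ we have $G(\rho_i,\rho_i)\neq0$, and
$g_{ij}^2/(g_{ii}g_{jj})=\cos^2\alpha_{ij}$ is a constant in $[0,1)$.
Let $\mu$ be one of the $\lambda_i,\omega_i$ with the highest pole, let
$\tau$ be a local parameter, and put $\delta=\tau'/\tau$. Then
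$f'=O(\delta f)$ for all $f$, and $\delta=O(\mu)$ by \eqref{ode}.

Suppose that $\delta=o(\mu)$. The limits $a,a_i,b_i$ of
$\lambda/\mu,\lambda_i/\mu,\omega_i/\mu$ satisfy $(a-a_i)b_i=0$ and
$b_i^2=-aa_i$. If $a\ne0$, each $a_i$ is $0$ or $a$, contrary to
\eqref{con}. So $a=b_i=0$ and $\sum m_ia_i=\sum m_ia_i^2=0$. At least
three $a_i$ are then nonzero, and for two of them
$g_{ij}^2/(g_{ii}g_{jj})\to1$. This is a contradiction.

Hence $\delta$ has the same order as $\mu$, and $ds$ is holomorphic. Let
$a,a_i,b_i$ now be the limits of $s\lambda,s\lambda_i,s\omega_i$. They
are not all zero, and
\begin{equation}\label{indicial}
a_i=(a_i-a)b_i,\qquad b_i(b_i-1)=-aa_i .
\end{equation}

\textbf{Case 1.} $a\ne0$. Either $a_i=b_i=0$, or $b_i=1\pm\ii a$ and
$a_i/a=1\pm y$, where $y=1/(\ii a)$. Let $M_\pm$ be the total
multiplicities of the two kinds. By \eqref{con},
\[
M_+(1+y)+M_-(1-y)=-3,\qquad M_+(1+y)^2+M_-(1-y)^2=3 .
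\]
The first equation shows that $y$ is real and, up to symmetry, $y<-1$.
The second then gives $M_-=0$. Hence $M_+=3$ and $y=-2$, as asserted.

\textbf{Case 2.} $a=0$. Each $b_i$ is $0$ or $1$, and $a_i=0$ if $b_i=0$.
Moreover $\sum m_ia_i=\sum m_ia_i^2=0$. We claim that only one $b_i$ is
$1$. If $r=2$, then $a_1=a_2=0$, and the claim follows from $g_{12}=0$.
Let $r\ge3$ and $b_i=1$. Then $\rho_i$ has the order of $s$, so
$1+a_i^2\ne0$ and we may write $a_i=\tan\psi_i$. The differences
$\psi_i-\psi_j\equiv\pm\alpha_{ij}$ are real and nonzero modulo $\pi$.
As $\operatorname{Im}\tan\psi$ has the sign of $\operatorname{Im}\psi$,
the relation $\sum m_ia_i=0$ makes all $\psi_i$ real. Then all $a_i=0$,
and the claim follows.

Say $b_1=1$; all $a_i$ vanish. Suppose that the highest pole of the
$\lambda_i$ is $s^{-\kappa}$ with $0<\kappa<1$, and let
$\tilde a,\tilde a_i$ be its coefficients in $\lambda,\lambda_i$. By
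\eqref{ode}, $\tilde a_j=0$ for $j\ne1$ and
$\tilde a=(1-\kappa)\tilde a_1$. This contradicts
$m_1\tilde a_1=-3\tilde a$. So no $\lambda_i$ has a pole in this case.
\end{proof}

\begin{lemma}\label{two}
For every $c$, we have $r\neq2$.
\end{lemma}
\begin{proof}
Let $r=2$. By \eqref{con}, $(\lambda_1,\lambda_2)$ lies on a conic. Also
$\omega_1/\omega_2$ is rational on this conic by \eqref{ode}, and
$\omega_1\omega_2=-c-\lambda_1\lambda_2$. So Lemma \ref{pole} applies at
a pole of $\lambda$.

\textbf{Case 1.} $I=\{1,2\}$. Then $m_1+m_2=3$. By \eqref{con},
$\kappa_i=\lambda+\lambda_i$ are distinct constants with
$m_1\kappa_1+m_2\kappa_2=0$. Hence $\omega_i=-\lambda'/(2\lambda-\kappa_i)$,
and $\rho_i^{-2}$ is a multiple of $2\lambda-\kappa_i$. From $g_{12}=0$,
\[
\lambda'^2=-(2\lambda-\kappa_1)(2\lambda-\kappa_2)
\big(c+(\lambda-\kappa_1)(\lambda-\kappa_2)\big).
\]
Since $g_{ii}=G(\rho_i,\rho_i)\rho_i^{-2}$, each $\omega_i^2$ is a
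polynomial in $\lambda$. So the last factor has the roots $\kappa_1/2$
and $\kappa_2/2$, and $\kappa_1+\kappa_2=0$. As $m_1\ne m_2$, both
$\kappa_i$ vanish, a contradiction.

\textbf{Case 2.} $I=\{1\}$. Then $m_1=3$. Put $y=\lambda_2$, $Y=y^2$ and
$\mu=(3+m_2)/6$. By \eqref{con},
\[
\lambda=\alpha/y-\mu y,\qquad \lambda_1=-\alpha/y+(1-\mu)y ,
\]
where $\alpha$ is a constant. It is nonzero because $y=o(\lambda)$ at the
pole. Now \eqref{ode} and $g_{12}=0$ give
\[
\omega_2^2=\frac{Y(2\alpha-Y)(\alpha-c-(1-\mu)Y)}
{(\alpha+(1-\mu)Y)(\alpha-(1+\mu)Y)} .
\]
Also $Y'=2\omega_2(\alpha-(1+\mu)Y)$, so $g_{22}=c+Y+\omega_2^2$ is a
constant multiple of $(\alpha-(1+\mu)Y)^{1/(1+\mu)}$. It is rational in
$Y$, so it is zero. At $Y=0$ this gives $c=0$. The coefficient of $Y$
then gives $2=-1$.
\end{proof}

\section{Biconservative hypersurfaces in $N^{n+1}(0)$}
\noindent\textbf{The proof of Theorem \ref{T1} for $c=0$:}

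Suppose that $r\ge3$. The space $\W$ has a basis $1,p,q$ with $p'q'=1$,
$\hat p=\ii p'$ and $\hat q=-\ii q'$. In particular $p''=\ii\lambda p'$.

\textbf{Case 1.} Some wall is isotropic. By Lemma \ref{cartan} and
symmetry, all walls have the form $p-p_j$. Put
$\Phi=\prod(p-p_j)^{m_j/3}$. Then $\lambda=\ii p'\Phi_p/\Phi$, so
$p'\Phi$ is constant. Moreover $C=-3p'^2\Phi_{pp}/\Phi$, so $\Phi_{pp}$
is a constant multiple of $\Phi^3$. By the growth at infinity this
multiple is zero. Hence $\Phi$ is linear and $r=1$, a contradiction.

\textbf{Case 2.} No wall is isotropic. By Lemma \ref{cartan}, the walls
are $x\cos\alpha_j+y\sin\alpha_j+d_j$, where $x,y$ are orthonormal, the
$\alpha_j$ are real and distinct modulo $\pi$, and $d_j\in\C$. We claim
that these lines are concurrent. Applying a generic real-linear map
$\C\to\mathbb R$ to the $d_j$ does not change the pencils, so for this
claim we may take the $d_j$ real. In each pencil, the sum
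$\sum_{i\ne j}m_im_j\cos(\alpha_i-\alpha_j)/(\rho_i\rho_j)$ is
homogeneous of degree $-2$ and has no poles by Lemma \ref{cartan}. So it
is zero. Hence $V=\prod|\rho_j|^{m_j}$ satisfies
$|\nabla\log V|^2=\sum m_j^2/\rho_j^2>0$ off the lines in $\mathbb R^2$.
Non-concurrent lines would bound a compact region containing a maximum of
$V$. This proves the claim.

We may therefore write $\rho_j=p+z_jq$ with $|z_j|=1$. Put
\[
\zeta=\frac qp,\quad \eta=\frac{q'}{p'},\quad
x_j=\frac{1-z_j\eta}{1+z_j\zeta},\quad
Q=\tfrac13\Big(\sum m_jx_j\Big)^2-\sum m_jx_j^2 .
\]
Then $\lambda_j=-\ii x_jp'/p$, and
\begin{equation}\label{flat}
d\log\eta=\tfrac23\sum m_jx_j\;d\log p,\qquad
d\zeta=(\eta-\zeta)\,d\log p,\qquad Q=-C\eta p^2 .
\end{equation}
Differentiating \eqref{con} gives
$\sum m_j\omega_j(\lambda_j^2-\lambda^2)=0$, that is,
\[
\sum_jm_j\frac{1+z_j\eta}{1+z_j\zeta}
\Big(x_j^2-\tfrac19\big(\textstyle\sum_k m_kx_k\big)^2\Big)=0 .
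\]
The left side equals $m(1-m^2/9)$ at $\zeta=\eta=0$. It has a triple pole
along $\zeta=-1/z_1$ unless $m_1=3$. Since $m>m_1$, the relation is
nontrivial. So $(\zeta,\eta)$ lies on an algebraic curve, on which $\eta$
is not constant.

Take a zero of $\eta$ on the normalization of this curve. There
$d\log\eta$ has a pole, so \eqref{flat} forces $\zeta\to-1/z_j$ for some
$j$, or $\zeta\to0$.

If $\zeta\to-1/z_1$, then $p$ has a finite limit, so $Q\to0$. But
$x_1\to\infty$ and
\[
Q=\big(\tfrac13m_1^2-m_1\big)x_1^2+\tfrac23m_1x_1\sum_{j\ne1}m_jx_j+O(1).
\]
The last sum tends to a number with real part $(m-m_1)/2>0$. So $Q$ is
unbounded, a contradiction.

If $\zeta\to0$, then $p$ has the order of $\eta^{3/(2m)}$ and $Q\to0$.
Hence $m=3$. So there are three simple walls, and by Lemma \ref{cartan}
we may take the $z_j$ to be the cube roots of unity. Then
$Q=6\zeta(\zeta+\eta)^2/(1+\zeta^3)^2$. By \eqref{flat},
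$\zeta\sim\eta/3$, so $Q$ has exactly the order of $\eta^3$. However,
$C\eta p^2$ is zero or has the order of $\eta^2$. This contradiction
completes the proof for $c=0$. \qed

\section{Biconservative hypersurfaces in $N^{n+1}(c)$, $c\ne0$}
Suppose that $c\neq0$ and $r\ge3$. Multiplying $s$ by a complex constant,
we can give $c$ any nonzero value.

\begin{lemma}
The field $K$ has transcendence degree one.
\end{lemma}
\begin{proof}
Take $c=-1$ and use half-plane coordinates: $\W$ has a basis $1/y$,
$x/y$, $(x^2+y^2)/y$, and $K=\C(x,y,S,T)$, where $S^2+T^2=1$ and
\[
x'=yS,\qquad y'=yT,\qquad S'=T(\lambda+S),\qquad T'=-S(\lambda+S).
\]
Write $\rho_j=Q_j/y$, so that
$\lambda_j=-S-y(T\partial_xQ_j-S\partial_yQ_j)/Q_j$. By Lemma \ref{conf},
in generic coordinates the quadratics $Q_j(x,0)$ have simple roots and no
two share a root. Put $b_j=\partial_x\log Q_j(x,0)$ and $f=\sum m_jb_j$.
Then
\begin{equation}\label{var}
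\sum m_j(b_j-f/m)^2\not\equiv0,
\end{equation}
because this sum has a double pole with coefficient $m_1(1-m_1/m)$.

If $x,y$ are algebraically dependent, then $S,T$ are algebraic over
$\C(x,y)$ and we are done. Suppose that they are independent. The
relation \eqref{con} is a nontrivial equation for $(S,T)$. Indeed, if it
were an identity, setting $y=0$ would give $m=3$ and $C=0$, and setting
$S=0$ would then contradict \eqref{var}. So $S,T$ are Puiseux series in
$y$ with coefficients algebraic in $x$, and
\[
\lambda_j=-S-yb_jT+O(y^2S)+O(y^3T).
\]
If $T=O(y)$, then $T'=O(y)$ while $S(\lambda+S)\to1+m/3$, which is
impossible. Otherwise the equation for $S'$ becomes
\[
y\,\partial_yS=(1+m/3)S+yfT/3+o(S)+O(y^3T).
\]
If $S$ had order less than $1$ in $y$, that order would equal $1+m/3$.
So $S=O(y)$, $T\to\pm1$ and $S=-yfT/m+o(y)$. Then $\lambda=o(y)$ and
$\lambda_j=-yT(b_j-f/m)+o(y)$. Now \eqref{con} contradicts \eqref{var}.
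\end{proof}

From now on $c=1$. An orthonormal basis $x_1,x_2,x_3$ of $\W$ satisfies
$\sum x_k^2=1$, and the walls are real great circles on this complex
sphere.

Consider a place of $K$ at which some $\lambda_i$ has a pole. The
equations \eqref{indicial} apply to every $\rho\in\W$. So the orders in
$s$ of the elements of $\W$ are $0$, $\frac12$ and $\frac32$, and the
point $(x_1,x_2,x_3)$ has a limit $P$. The walls through $P$ are those in
$I$. An element $q$ of order $\frac32$ is isotropic, and it is not
orthogonal to the elements of order $\frac12$. Choose an isotropic $p$ of
order $\frac12$ with $G(p,q)=2$, and a unit $Z$ orthogonal to $p$ and $q$.
Then $Z^2+pq=1$, $\lambda_p\sim-\lambda$ and $\lambda_q\sim3\lambda$.
Evaluating $G(p,q)$ gives $pq\sim\frac43s^2$. From
$2Z\hat Z+p\hat q+q\hat p=0$ we get $\lambda_Z\sim-pq\lambda$. Put
$\tau=p/Z$ and $\sigma=q/Z$. There are nonzero constants $\chi,\Lambda$
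with
\begin{equation}\label{loc}
\sigma\sim\chi\tau^3,\qquad \lambda_p\sim\Lambda\tau^{-2},\qquad
\lambda_Z\sim\chi\Lambda\tau^2,\qquad
\lambda\lambda_Z\to-\chi\Lambda^2=\tfrac13 .
\end{equation}
Up to scale, the walls are $p+z_iq$ for $i\in I$, and
$Z+\beta_jp+\gamma_jq$ for $j\notin I$. Thus
\begin{equation}\label{lam}
\lambda_i=\lambda_p-4z_i\chi\Lambda+o(1),\qquad
\lambda_j=\frac{\lambda_Z+\beta_j\tau\lambda_p+\gamma_j\sigma\lambda_q}
{1+\beta_j\tau+\gamma_j\sigma}.
\end{equation}
Put $p_k=\sum_{j\notin I}m_j\beta_j^k$ and
$\Sigma_k=\sum_{j\notin I}m_j\lambda_j^k$. Let $\Delta$ be the weighted
sum of the squared deviations of the $\lambda_i$, $i\in I$, from their
weighted mean. It is bounded by \eqref{lam}, and \eqref{con} reads
\begin{equation}\label{Cloc}
-C=2\lambda\Sigma_1+\tfrac13\Sigma_1^2+\Sigma_2+\Delta .
\end{equation}

\begin{lemma}\label{design}
The point $P$ is real, we may take $\gamma_j=\bar\beta_j$, and
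$p_1=p_2=p_3=0$.
\end{lemma}
\begin{proof}
The terms of order $\tau^{-3}$ in \eqref{Cloc} give $p_1=0$. Normalize one
wall through $P$ as $\rho_1=p+q$. Suppose that the wall $j\notin I$ meets
it at the angle $\alpha_j$, at arc length $\theta_j$ from $P$. With
suitable orientations,
\begin{equation}\label{beta}
2\beta_j=(\cot\alpha_j+\ii\cos\theta_j)/\sin\theta_j .
\end{equation}
By Lemma \ref{cartan}, $2p_1=\ii\sum m_j\cot\theta_j$. If $P$ lies on two
walls, it is real. If not, the sum is nonempty and the $\theta_j$ have a
common imaginary part, which $p_1=0$ forces to be zero. So $P$ is real,
$\gamma_j=\bar\beta_j$, and $\sum m_j\gamma_j=0$.

Put $\mu=\tau\lambda_p$, which has the order of $\tau^{-1}$. By
\eqref{lam},
\[
\Sigma_1=\mu(-p_2\tau+p_3\tau^2)+O(\tau^2),\qquad
\Sigma_2=\mu^2(p_2-2p_3\tau)+O(1),
\]
and $\lambda=-\mu/\tau+O(1)$. So \eqref{Cloc} gives
$\mu^2(3p_2-4p_3\tau)=O(1)$.
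\end{proof}

For each crossing point on $\rho_1$ other than $\pm P$, at arc length
$\theta$ from $P$, put $M=\sum m_j$ and $S=\sum m_j\cot^2\alpha_j$,
summed over the other walls through it. By \eqref{beta} and Lemma
\ref{cartan},
\begin{equation}\label{p12}
2p_1=\ii\sum M\cot\theta,\qquad
4p_2=\sum\big(S-(M-S)\cot^2\theta\big).
\end{equation}

\begin{lemma}\label{list}
One of the following holds.
\begin{enumerate}
\item[(a)] The configuration is (I) or (II), its pencil consists of three
simple walls, and $P$ is their intersection.
\item[(b)] There are three mutually orthogonal walls and no others, and
$P$ lies on two of them.
\item[(c)] The walls are $x_i$, with multiplicity $2$, and $x_i\pm x_j$,
with multiplicity $1$. Up to symmetry, $P=(1,1,0)/\sqrt2$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Case 1.} Configurations (I) and (II). Call the walls of the pencil
meridians, and the orthogonal wall the equator. Let $m_0$ be the
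multiplicity of the equator, with $m_0=0$ in (I).

If $P$ lies only on the equator, all $S$ vanish and there are at least
two crossing points, so $p_2<0$. Suppose that $P$ lies on exactly one
meridian, at distance $\theta\in(0,\pi/2]$ from the pole, and let $M,S$
belong to the pole. If $\theta=\pi/2$, then $4p_2=S$. So $S=0$, there are
only two meridians, and we are in case (b). If $\theta<\pi/2$, then
$p_2=0$ gives $S\ge M\cos^2\theta$, and \eqref{beta} gives
\[
8\operatorname{Im}p_3=(3S-M\cos^2\theta)\frac{\cos\theta}{\sin^3\theta}
+m_0\tan^3\theta>0 .
\]
Finally, if $P$ is the pole, the meridians have total multiplicity $3$,
and we have (a) or (b).

\textbf{Case 2.} $A_3$ and $B_3$. The walls are $x_i\pm x_j$, with
multiplicity $l\ge1$, and $x_i$, with multiplicity $k\geq0$.

Let $P=(\cos\theta,\sin\theta,0)$ lie only on the wall $x_3$. The crossing
points have $(M,S)=(k+2l,2l)$ at the angles $0,\pi/2$, and $(l,0)$ at
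$\pm\pi/4$. From $p_1=0$ we get $\tan^22\theta=(k+2l)/l>1$. Hence
$4p_2\le4l-l(4\tan^22\theta+2)<0$.

Let $P$ lie only on the wall $x_1-x_2$, at distance $\theta\le\pi/2$ from
$(0,0,1)$, and put $T=\tan^2\theta$. The crossing points have
$(M,S)=(2k+l,2k)$ at $0$, $(k,0)$ at $\pi/2$, and $(2l,2l/3)$ at
$\pm\theta_0$, where $\tan^2\theta_0=2$. So
\[
4p_2=k(2-T)+\tfrac43l(1-\Xi)-l/T,\qquad
\Xi=\cot^2(\theta-\theta_0)+\cot^2(\theta+\theta_0).
\]
If $T>2$, then $\Xi\ge2$ and $p_2<0$. Let $T<2$. We have
\[
\cot(\theta-\theta_0)+\cot(\theta+\theta_0)=\frac{6\tan\theta}{T-2},
\]
so $\Xi\ge9T/(2-T)$, and $p_1=0$ reads $k(2-T)=-l+12lT/(2-T)$. Hence
$4p_2\le l(\frac13-\frac1T)<0$.

Two kinds of crossing points can have total multiplicity $3$. At
$(1,1,1)/\sqrt3$ we need $l=1$, and $p_3$ is a nonzero multiple of $8k-l$,
so $p_3\neq0$. At $(1,1,0)/\sqrt2$ we need $k+l=3$, and $4p_2=2k-4l$.
This leaves (c).

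\textbf{Case 3.} $H_3$. Let $\varphi$ be the golden ratio. The roots are
the cyclic permutations of $(\pm2,0,0)$ and
$(\pm\varphi,\pm1,\pm\varphi^{-1})$. All walls have the same multiplicity,
which we divide out.

Let $P=(\cos\theta,\sin\theta,0)$ lie only on $x_3$, with $0<\theta<\pi/2$
and $T=\tan^2\theta$. The crossing points have $(M,S)=(1,0)$ at
$0,\pi/2$, $(2,\frac23)$ where $\tan^2=\varphi^{-4}$, and $(4,4)$ where
$\tan^2=\varphi^2$. The equation $p_1=0$ is
\[
\frac1{2T}+\frac2{T-\varphi^{-4}}+\frac4{T-\varphi^2}-\frac7{1+T}=0 .
\]
It has one root between consecutive crossing points. The left side is
negative at $T=\frac34$ and positive at $T=10$. So $T<\frac34$ or $T>10$.
With $\theta_3=\arctan\varphi^{-2}$, which lies between $20^\circ$ and
$21^\circ$, we have
\[
4p_2\le\tfrac{28}3-T-T^{-1}-\tfrac43\cot^2(\theta-\theta_3).
\]
This is negative for $T>10$. It is also negative for $T<\frac34$, because
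then $|\theta-\theta_3|<21^\circ$.

The only crossing points that can have total multiplicity $3$ are the
threefold axes. At $(1,1,1)/\sqrt3$ the other twelve walls form four
orbits under the rotation of order three, and $\beta_j^3$ is constant on
each orbit. The values of $4|\beta_j|^2$ are $3\varphi^2-1$, $2$, $2$ and
$3\varphi^{-2}-1$. The first orbit outweighs the others, so $p_3\ne0$.
\end{proof}

\noindent\textbf{The proof of Theorem \ref{T1} for $c\ne0$:}

The function $\lambda$ has a pole, so one of the cases of Lemma
\ref{list} occurs. In each case the lemma describes all poles of all the
$\lambda_i$. We use the fact that an element of $K$ without poles is
constant.

\textbf{Case (a).} Let $1,2,3$ be the three simple walls. By \eqref{lam}
the differences $\lambda_i-\lambda_j$ have no poles, so
$\lambda_1'=\lambda_2'=\lambda_3'$. These walls lie in a pencil, so
$\omega_i=\omega+\vartheta\lambda_i$ for some functions
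$\omega,\vartheta$. The polynomial
$(\lambda-t)(\omega+\vartheta t)-\lambda_1'$ in $t$ has degree at most two
and three distinct roots. Hence it vanishes and $\lambda_1'=0$, a
contradiction.

\textbf{Case (b).} At a pole on two of the walls, the third wall is $Z$
and its principal curvature tends to $0$. Every $\lambda_i$ has a pole, so
at least two pairs of walls occur. The three pairs cannot all have total
multiplicity $3$. So the pairs are, say, $\{1,2\}$ and $\{1,3\}$, and
$m_2=m_3=3-m_1$. By \eqref{loc} and \eqref{lam},
\[
\lambda_1-\lambda_2-\lambda_3=\kappa\ \text{ is constant},\qquad
\lambda_2\lambda_3=-\tfrac13 .
\]
Put $u=\lambda_2+\lambda_3$, so that $\lambda=-u-m_1\kappa/3$. Multiply
$(\lambda_2\lambda_3)'=0$ by $\omega_1$, and use \eqref{ode} and
$\omega_1\omega_j=-1-\lambda_1\lambda_j$. We obtain
\[
\kappa\big(1-\tfrac19m_1\big)u+\tfrac23+\tfrac29m_1\kappa^2=0 .
\]
Since $u$ is not constant, $\kappa=0$ and $\frac23=0$, which is absurd.

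\textbf{Case (c).} Let $\lambda_1,\lambda_2,\lambda_3$ belong to the walls
$x_1,x_2,x_3$, and put $\kappa=\lambda+\lambda_1+\lambda_2+\lambda_3$. At
$P=(1,1,0)/\sqrt2$ we may take $p,q=(x_1-x_2)/\sqrt2\pm\ii x_3$. The walls
through $P$ have $z_i=1$, with multiplicity $1$, and $z_i=-1$, with
multiplicity $2$. The other walls have $\beta_j=\pm\frac12$, with
multiplicity $2$, and $\beta_j=0,\ (\pm1\pm\ii\sqrt2)/2$, with
multiplicity $1$. Thus $\sum_{j\notin I}m_j=9$,
$\sum m_j|\beta_j|^2=4$ and $p_4=-\frac32$. From \eqref{loc} and
\eqref{lam},
\begin{gather*}
\tau^{-2}\Sigma_1\to\Lambda(17\chi+\tfrac32),\qquad
\Sigma_2\to-\Lambda^2(24\chi+\tfrac92),\qquad
\Delta\to\tfrac{128}3\chi^2\Lambda^2,\\
\lambda+\lambda_3\to\tfrac83\chi\Lambda,\qquad
\lambda_1+\lambda_2\to-\tfrac12\Lambda .
\end{gather*}
So $\kappa$ has no poles and is constant. Using $\chi\Lambda^2=-\frac13$
and \eqref{Cloc}, we find
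$-C=\frac{58}3+\frac5{2\chi}-\frac{128}9\chi$, and hence
\begin{equation}\label{kC}
\kappa^2=-\frac{(16\chi-3)^2}{108\chi},\qquad
\frac3\chi=-C-6\kappa^2-14 .
\end{equation}

Now take a place where some $\rho_j$ has a pole. By Lemma \ref{pole}, all
$\lambda_i,\omega_i$ are finite there. So $ds$ has a pole, and the right
sides of \eqref{ode} vanish there. As $\sum x_k^2=1$, every wall but at
most one has a pole. For a wall with a pole $g_{jj}\to0$, which together
with \eqref{ode} gives $\lambda_j=\lambda$ at this place. If this equality
holds for all walls, then $\lambda=0$ by \eqref{con}. Otherwise the
remaining wall $i$ has $\lambda\lambda_i=-1$, and \eqref{con} gives
$\lambda^2=m_i/(15-m_i)$, with $m_i=1$ or $2$. The three possibilities are
\[
(\kappa^2,-C)=(0,0),\qquad\big(\tfrac87,\tfrac{102}7\big),\qquad
\big(\tfrac{49}{26},\tfrac{183}{13}\big).
\]
The second equation of \eqref{kC} gives $\chi=-\frac3{14}$,
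$-\frac{21}{44}$ and $-\frac{39}{146}$ respectively. The first then gives
$\kappa^2=\frac{25}{14}$, $\frac{169}{77}$ and $\frac{3481}{1898}$. None
agrees with the corresponding value above. This completes the proof of
Theorem \ref{T1}. \qed

\section{A final remark}
We describe the exceptional hypersurfaces, in the standard flat or quadric
model of $N^{n+1}(c)$. Let $n=4$, or let $n>4$ and $c=0$. Let
$\psi:L^{n-1}\to N^{n+1}(c)$ be nondegenerate, with a parallel orthonormal
normal frame $e,\xi$. As in Section 2, $\xi$ is real and $e$ is real or
purely imaginary. Suppose that the commuting operators $W=de$ and
$A=-d\xi$ have the constant joint eigenvalues $(\omega_0,-\lambda_0)$ with
algebraic multiplicity $3$, and $(0,0)$ with multiplicity $n-4$. Suppose
also that $\lambda_0\neq0$ and $(\omega_0,\lambda_0^2-c)\ne(0,0)$. Define
$\rho$ and $\lambda$ by
\begin{equation}\label{prof}
\rho''+c\rho=\lambda_0^2\rho^{-3},\quad \rho(0)=1,\quad\rho'(0)=\omega_0,
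\qquad \lambda=\lambda_0\rho^{-2}.
\end{equation}
Let $f_0,f_1,f_2$ solve \eqref{lin}, with initial values $(f,f',\hat f)$
equal to the standard basis of $\C^3$. For small $s$, real or imaginary
together with $e$, put
\begin{equation}\label{evol}
\phi(s,x)=f_0(s)\psi(x)+f_1(s)e(x)+f_2(s)\xi(x).
\end{equation}

\noindent\textbf{The proof of Theorem \ref{T2}:}

On a non-CMC hypersurface as in Theorem \ref{T1}, the position vector
satisfies $\phi''+c\phi=\lambda\xi$ and $\xi'=-\lambda\phi'$. This is
\eqref{lin}, so $\phi$ has the form \eqref{evol}. The level set $L$ has the
stated eigenvalues by Lemma \ref{const} and $r=1$. Since
$\lambda_1=-\lambda$, the product $\rho_1\hat\rho_1$ is constant, which
gives \eqref{prof}.

Conversely, \eqref{evol} has the unit normal
$\hat f_0\psi+\hat f_1e+\hat f_2\xi$. The direction $\partial_s$ is
orthogonal to $TL$ and principal, with curvature $\lambda(s)$. On $TL$ the
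shape operator is
\[
-(\hat f_0+\hat f_1W-\hat f_2A)(f_0+f_1W-f_2A)^{-1}.
\]
Its eigenvalues are $-\hat\rho/\rho=-\lambda$, three times, and $0$. So
the full shape operator has trace $-2\lambda$, and its square has trace
$4\lambda^2$. Hence \eqref{bic} holds and $R=n(n-1)c$. The function
$\lambda$ is not constant by \eqref{prof}.

In a Riemannian space form, $A$ and $W$ are scalar on each of the at most
two eigenspaces in $TL$. These are then parallel on $L$ by the Codazzi
equation. If $n>4$, the kernel is thus a constant subspace of
$\mathbb R^{n+1}$, and \eqref{evol} is a cylinder over a hypersurface of
$\mathbb R^5$. A four-dimensional hypersurface with principal curvatures
$\lambda,-\lambda,-\lambda,-\lambda$ and $\lambda\ne0$ is rotational by
\cite[Theorem 4.2]{dCD}.

Finally, let $\gamma(u)$ be a null curve in $\mathbb R^4_1$, parametrized
so that $\gamma''$ is a spacelike unit vector. Let $E$ be a unit field
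orthogonal to $\gamma'$ and $\gamma''$. For $|\vartheta|<\pi/2$ put
\[
\mathbf n=v\gamma'+\cos\vartheta\,\gamma''+\sin\vartheta\,E,\qquad
\phi(u,v,\vartheta,z)=\big(\gamma+\cosh z\;\mathbf n,\ z\big)\in\mathbb R^5_1 .
\]
Since $\ip{\mathbf n_u}{\gamma'}=-\cos\vartheta\ne0$, the map $\mathbf n$
is a local diffeomorphism onto de Sitter space. We have
$d\gamma=\mathcal N\,d\mathbf n$, where $\mathcal N\mathbf n_u=\mathbf n_v$
and $\mathcal N\mathbf n_v=\mathcal N\mathbf n_\vartheta=0$. With the unit
normal $(-\mathbf n,\sinh z)/\cosh z$, the direction $\partial_z$ is
principal with $\lambda=-\cosh^{-2}z$. On its orthogonal complement,
\[
A=\cosh^{-2}z-\cosh^{-3}z\;\mathcal N .
\]
So $\phi$ is biconservative, scalar-flat and non-CMC. Its shape operator
is nowhere diagonalizable, so it is not rotational. \qed

\end{document}
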